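# The exponent 3/2 for products of combinatorial cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every combinatorial (Hilbert) cube $Q\subset\mathbb C$ satisfies $|QQ|,|Q/Q|\ge |Q|^{3/2-o(1)}$. Its $n$-fold product set has size at least $|Q|^{(n+1)/2-o(1)}$, and its multiplicative energy is at most $|Q|^{11/4+o(1)}$. Multiplicative cubes satisfy $|Q\pm Q|\ge|Q|^{3/2-o(1)}$. The main tool is a lower bound for the number of sets of small multiplicative rank needed to cover a sumset.

## 1. Introduction

An *additive cube* and a *multiplicative cube* are, respectively, sets of the form
$$\Big\{a_0+\sum_{j=1}^d\epsilon_ja_j:\epsilon_j\in\{0,1\}\Big\}\subset\mathbb C,\qquad \Big\{a_0\prod_{j=1}^da_j^{\epsilon_j}:\epsilon_j\in\{0,1\}\Big\}\subset\mathbb C^\times .$$
The $2^d$ expressions need not be distinct. We write $X^{(n)}$ for the $n$-fold product set of $X$, and $\mathsf E^\times(X)$ for the number of solutions of $x_1x_2=x_3x_4$ in $X$. The symbols $\lesssim,\gtrsim$ hide powers of a logarithm.

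### Previous results

For real additive cubes, Shkredov [Sh] proved
$$|QQ|\gtrsim|Q|^{100/79},\qquad |Q/Q|\gtrsim|Q|^{14/11},\qquad \mathsf E^\times(Q)\ll|Q|^{3-c},$$
with an unspecified $c>0$. He obtained the first two exponents also for $Q+Q$ and $Q-Q$ when $Q$ is a multiplicative cube.

The best bounds I know come from later theorems on convex functions. These apply because an additive cube contains two translates of a set of size at least $|Q|/2$, and a multiplicative cube is invariant under a map $x\mapsto U/x$. Stevens and Warren [SW] give the exponent $49/38=1.289\ldots$ in place of $100/79$. Bloom [Bl] gives $5428/4175-\varepsilon\approx1.300$ in place of $14/11$. Cushman [Cu] has refined the underlying estimates for convex sets, by less than $0.01$ in the exponent.

Shkredov also conjectured that for every $m$ there is $n$ with $|Q^{(n)}|\gg|Q|^m$, and asked whether the growth is polynomial. For rational cubes the qualitative statement follows from [HRZ]. In general it can be deduced from the weak polynomial Freiman–Ruzsa theorem [GGMT] by the method of [Mu]. Those arguments give an exponent growing at most logarithmically in $n$.

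### New results

**Theorem 1.** Let $Q\subset\mathbb C$ be an additive cube with $|Q|\ge2$, and let $\varepsilon>0$. Then

1. $|QQ|,\ |Q/Q|\gg_\varepsilon|Q|^{3/2-\varepsilon}$;
2. $|Q^{(n)}|\gg_{n,\varepsilon}|Q|^{(n+1)/2-\varepsilon}$ for every $n\ge1$;
3. $\mathsf E^\times(Q)\lesssim|Q|^{11/4}$.

Thus Shkredov's conjecture holds with $n=2m$, which is optimal up to the factor $2$.

**Theorem 2.** Every multiplicative cube $Q\subset\mathbb C^\times$ satisfies $|Q+Q|,\ |Q-Q|\gg_\varepsilon|Q|^{3/2-\varepsilon}$.

Parts 1 and 2 of Theorem 1 follow from a statement about arbitrary sumsets.

**Theorem 3.** Let $A,B\subset\mathbb C$ and $Y\subset\mathbb C^\times$ be finite, with $N=\min(|A|,|B|)\ge2$. Then
$$|(A+B)Y|\gg_\varepsilon (N|Y|)^{1-\varepsilon}.$$

Intervals show that this is sharp up to $\varepsilon$. In particular $|A(A\pm A)|\gg_\varepsilon|A|^{2-\varepsilon}$, whereas the exponents for these sets in [Bl] are below $1.53$.

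The *rank* of a subset of $\mathbb C^\times$ is the torsion-free rank of the group it generates. The core of the paper is the following.

**Theorem 4.** There is an absolute constant $C$ with the following property. Let $0<\varepsilon\le1/2$, let $r\ge2$ be an integer, and let $A,B\subset\mathbb C$ be disjoint sets of size $N$. Let $X_1,\dots,X_K\subset\mathbb C^\times$ have rank at most $r$, and let $E$ be the set of $(a,b)\in A\times B$ with $a-b\notin\bigcup X_i$. Then
$$KN+|E|\ge r^{-C/\varepsilon^2}N^{2-\varepsilon}.$$

We do not treat Shkredov's estimates in $\mathbb F_p$. Whether $3/2$ can be replaced by $2$ in Theorems 1 and 2 is left open.

### Sources of ideas and tools

Three ingredients of Section 2 are adapted from the method, as I recall it, of OpenAI's weak pinned distance theorem [OA]: passing to a number field, expressing $\log|x-y|_v$ by overlaps of cells at all places, and choosing an extremal configuration. No result of [OA] is used. Positivity of the logarithmic kernel is the usual mechanism of adelic equidistribution [FR]. I also recall it from recent work on the Erdős–Turán problem on prime factors of sums. Section 3 uses the entropy increments of [KV], Section 4 uses the lexicographic device of [GMR], and Section 5 follows the incidence method of [RSS].

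Besides the Nullstellensatz, the product formula and basic properties of entropy, we use three standard results.

* **Auerbach's lemma.** A finite-dimensional normed space has a basis of unit vectors whose dual functionals have norm $1$.
* **Plünnecke's inequality** [TV]. If $X,Y\subset\mathbb C^\times$ are finite and nonempty and $|XY|\le K|Y|$, then $|X^{(m)}|\le K^m|Y|$.
* **The complex Szemerédi–Trotter theorem** [To]. In $\mathbb C^2$, $n$ points and $n$ lines have $O(n^{4/3})$ incidences. This is used only in Section 5.

## 2. Proof of Theorem 4

Suppose that there is a cheap covering. In an extremal configuration, large subsets of $A$ turn out to be distributed like $B$, on average over the places of a number field. Low rank then forces $|a-b|_v$ to be nearly independent of $(a,b)$. At archimedean places these two conclusions are incompatible.

### 2.1. An extremal configuration

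Put $P=A\cup B$. The $\mathbb Q$-algebra generated by $P$ and the inverses of its nonzero differences has a homomorphism to a number field $k$, by the Nullstellensatz. This map is injective on $P$ and does not increase the rank of any set of nonzero differences. So we may assume $P\subset k$.

Call the elements of $A\times B$ *edges*. A *box of size* $n\ge1$ is a set $A'\times B'\subset A\times B$ with $|A'|=|B'|=n$. A *colouring* of a box colours some of its edges so that the differences $a-b$ of each colour form a set of rank at most $r$. The *cost* of the box is the minimum, over colourings, of
$$n\cdot(\text{number of colours})+(\text{number of uncoloured edges}).$$

Choose a box minimising $\mathrm{cost}/n^{2-\varepsilon}$. It suffices to bound this minimum below by $r^{-C/\varepsilon^2}$. Rename the box $A\times B$ and its size $N$. Fix an optimal colouring, with $K$ colours and uncoloured set $E$, and write
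$$KN+|E|=\sigma N^2.$$
Then $\sigma\ge1/N$, and
$$\text{every box of size }\alpha N\text{ has cost at least }\alpha^{2-\varepsilon}\sigma N^2. \tag{1}$$

Let $c_0>0$ be a small absolute constant, and put
$$\gamma=c_0r^{-3},\qquad\tau_1=\gamma^{2/\varepsilon},\qquad\tau_2=(\gamma^2\tau_1)^{2/\varepsilon}.$$
Since $\gamma^2\tau_1\tau_2\ge r^{-C/\varepsilon^2}$ for a suitable $C$, it suffices to derive a contradiction from
$$1/N\le\sigma\le\gamma^2\tau_1\tau_2. \tag{2}$$
Implied constants in this section are absolute and independent of $c_0$. The situation is symmetric in $A$ and $B$.

Deleting one vertex from each side leaves a box of cost at least $\sigma N^2-2\sigma N$, by (1). So each vertex meets at most $2\sigma N$ uncoloured edges. Also $K\le\sigma N$. Hence, for each $b\in B$, there is a partition $\mathcal P_b$ of $A$ into at most $3\sigma N$ sets $F$ such that each $F-b$ has rank at most $r$.

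### 2.2. Heights

Let $S$ be a finite set of places of $k$ containing the archimedean ones and all those at which some nonzero difference from $P$ is not a unit. Let $|\cdot|_v$ extend the usual real or $p$-adic absolute value. Give $v\in S$ the mass $[k_v:\mathbb Q_v]/[k:\mathbb Q]$, and let $\|\cdot\|$ be the norm of $L^1(S)$. Let $\iota$ be the indicator of the archimedean places, so that $\int\iota=1$.

The symbol $\mathbb E$ denotes an average, with $a\in A$ and $b\in B$. For distinct $x,y\in P$ define
$$R(v)=\mathbb E_{a,b}\log|a-b|_v,\qquad d_v(x,y)=e^{-R(v)}|x-y|_v,\qquad f_{xy}(v)=\log d_v(x,y).$$
Then $\mathbb E_{a,b}f_{ab}=0$. The product formula gives $\int f_{xy}=0$, so the positive and negative parts satisfy $\int f_{xy}^\pm=\|f_{xy}\|/2$. For distinct $x,y,z$,
$$f_{xz}\le\max(f_{xy},f_{yz})+\iota\log2. \tag{3}$$
It follows that $\rho(x,y)=\|f_{xy}\|+2$, with $\rho(x,x)=0$, is a metric on $P$. Put
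$$h=\mathbb E_{a,b}\|f_{ab}\|,\qquad H=\max_{a,b}\rho(a,b).$$

Suppose that the differences of a set $T$ of edges have rank at most $r$. The corresponding $f_{ab}$ span a space of dimension at most $r+1\le2r$. If $(e_i)$ is an Auerbach basis of this space, then $|f_{ab}|\le H\sum_i|e_i|$ pointwise. Hence
$$\int\max_{(a,b)\in T}|f_{ab}|\le2rH. \tag{4}$$

**Lemma 5.** $H\le200r(h+2)$.

*Proof.* Put $h_1=h+2=\mathbb E_{a,b}\rho(a,b)$. We may assume $H\ge100h_1$. For an edge $(a,b)$ attaining $H$,
$$H\le\mathbb E_{b'}\rho(a,b')+h_1+\mathbb E_{a'}\rho(a',b).$$
By symmetry we may assume $\mathbb E_{a'}\rho(a',b)\ge0.49H$. Fix this $b$.

Choose $b_0$ with $\mathbb E_a\rho(a,b_0)\le h_1$. The set $A_0=\{a:\rho(a,b_0)\le2h_1\}$ has at least $N/2$ elements. For $a\in A_0$ the triangle inequality gives $\rho(a,b)\ge0.49H-3h_1$, so $g_a=f_{ab}^-$ satisfies $\int g_a\ge H/5$. For distinct $a,a'\in A_0$, (3) gives
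$$\int\min(g_a,g_{a'})\le\int f_{aa'}^-+\log2\le\tfrac12\rho(a,a')\le2h_1 .$$

By (2), some part of $\mathcal P_b$ contains $20r$ points of $A_0$. For these points integrate the inequality $\max_i g_i\ge\sum_i g_i-\sum_{i<j}\min(g_i,g_j)$. By (4), $2rH\ge4rH-400r^2h_1$. ∎

### 2.3. Discs and the product formula

Let $\Omega=S\times\mathbb R$, with the product measure. For each $(v,t)\in\Omega$ we define a family of *discs* with a measure $\mu=\mu_{v,t}$.

* If $v$ is nonarchimedean, the discs are the classes of the equivalence relation $d_v\le e^t$ on $P$, with counting measure.
* If $v$ is archimedean, view $(P,d_v)$ as a subset of the Euclidean plane. Take all closed discs of diameter $e^t$. The measure is Lebesgue measure on their centres, divided by the area of one disc.

In both cases the discs containing a given point have total measure $1$. Define the following functions of $(v,t)$:
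$$\kappa(x,y)=\mu\{D:x,y\in D\},\qquad\delta(x,y)=1-\kappa(x,y),\qquad w(x,y)=|\kappa(x,y)-1_{t\ge0}|.$$
Thus $w=\kappa$ for $t<0$ and $w=\delta$ for $t\ge0$. The function $\delta$ satisfies the triangle inequality, because $2\delta(x,y)$ is the measure of the discs containing exactly one of $x,y$.

For $x\ne y$ we have $\kappa(x,y)=\psi(t-f_{xy}(v))$, where $\psi$ depends only on $\iota(v)$. Here $\psi(s)=0$ for $s<0$, and $0\le1-\psi(s)\le2\iota e^{-s}$ for $s\ge0$. (Translating a disc of diameter $1$ by a distance $\ell$ uncovers area at most $\ell$.) Consequently, for an absolute constant $c$ and any real $T$,
$$\int_{\mathbb R}\big(\kappa(x,y)-1_{t\ge0}\big)\,dt=-f_{xy}-c\,\iota, \tag{5}$$
$$\int_T^\infty\delta(x,y)\,dt\le(f_{xy}-T)^++2\iota\min(1,e^{f_{xy}-T}). \tag{6}$$

Replacing an argument of $\kappa,\delta,w$ or $f$ by a set means averaging over that set. We write $\kappa^*(F)$ and $\delta^*(F)$ for averages over pairs of *distinct* points of $F$.

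For nonempty $F\subset A$ put
$$p_F(D)=\frac{|F\cap D|}{|F|},\qquad p=p_A,\qquad q(D)=\frac{|B\cap D|}{N},\qquad\Delta_F=\int(p_F-q)^2\,d\mu\le2 .$$
If $|F|\ge2$, also put
$$J_F=\kappa^*(F)+\kappa^*(B)-2\kappa(F,B)=2\delta(F,B)-\delta^*(F)-\delta^*(B).$$
This function is integrable on $\Omega$. By (5) and the product formula,
$$\int_\Omega J_F=0. \tag{7}$$

Expanding the square gives $\Delta_F=J_F+\delta^*(F)/|F|+\delta^*(B)/N$. By the triangle inequality, both $\delta^*(F)$ and $\delta^*(B)$ are at most $\min(1,2\delta(F,B))$. Therefore
$$J_F\ge-2w(F,B),\qquad J_F\ge\Delta_F-\frac2{|F|}\min\big(1,2\delta(F,B)\big). \tag{8}$$

### 2.4. Very small and very large distances

Call an edge $(a,b)$ *active* at $(v,t)$ if either $t<0$ and $f_{ab}(v)\le t$, or $t\ge0$ and $f_{ab}(v)>t$. Let $\nu(v,t)$ be the proportion of edges that are active. Let $K_{v,t}$ be the number of colours having an active edge, and let $E_{v,t}$ be the set of active uncoloured edges. Put
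$$\theta(v,t)=\frac{K_{v,t}N+|E_{v,t}|}{\sigma N^2}\le1 .$$
On each half-line, $\theta$ and $\nu$ are nonincreasing in $|t|$. By (4), each colour has an active edge on a subset of $\Omega$ of measure at most $4rH$. A single edge is active on a set of measure $\|f_{ab}\|\le H$. Hence
$$\int_\Omega\theta\le4rH,\qquad\int_\Omega\nu\le H. \tag{9}$$

**Lemma 6.**

(a) If $t<0$, then $\int\min(p,q)^2\,d\mu\le\theta^{1+\varepsilon/2}$.

(b) If $t\ge0$ and $\nu(v,t)\le1/8$, then $\nu(v,t+2\iota)\le8\,\theta(v,t)^{1+\varepsilon}$.

*Proof.* (a) A disc $D$ with $\alpha=\min(p(D),q(D))>0$ contains a box of size $\alpha N$, all of whose edges are active. By (1),
$$\alpha^{2-\varepsilon}\sigma N^2\le K_{v,t}N\,p(D)+|E_{v,t}\cap(D\times D)| .$$
This gives $\alpha^{2-\varepsilon}\le\theta$ for each disc, so $\alpha^\varepsilon\le\theta^{\varepsilon/2}$. Integrating the same inequality gives $\int\alpha^{2-\varepsilon}d\mu\le\theta$. Together these prove (a).

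(b) On each side, at most $N/4$ vertices meet more than $N/2$ active edges. Since $\frac14+\frac14+\frac18<1$, there is an inactive edge $(a_0,b_0)$ each of whose endpoints meets at least $N/2$ inactive edges. Let
$$B_0=\{b:d_v(a_0,b)\le e^t\},\qquad A_1=\{a:d_v(a,a_0)>2^\iota e^t\},\qquad|A_1|=\alpha N.$$
Then $|B_0|\ge N/2$ and all edges of $A_1\times B_0$ are active. In particular $\alpha\le1/4$.

If $\alpha>0$, form a box from $A_1$ and a random subset of $B_0$ of size $\alpha N$. Its expected cost is at most
$$\alpha NK_{v,t}+2\alpha|E_{v,t}|\le2\alpha\theta\sigma N^2.$$
By (1), $\alpha^{1-\varepsilon}\le2\theta$, so $\alpha\le4\theta^{1+\varepsilon}$.

By symmetry, the same bound holds for the density of $B_1=\{b:d_v(b,b_0)>2^\iota e^t\}$. An edge with $a\notin A_1$ and $b\notin B_1$ has $d_v(a,b)\le5^\iota e^t\le e^{t+2\iota}$. This proves (b). ∎

For $0<\tau\le1/8$ define
$$u_\tau(v)=\frac1\tau\int_{\mathbb R}(\theta+\nu)\,dt,\qquad\Omega_\tau=\Big\{(v,t):|t|\le u_\tau(v)+\iota(v)\big(2+\log\tfrac1\tau\big)\Big\}.$$
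These sets grow as $\tau$ decreases. By monotonicity, $\theta+\nu\le\tau$ whenever $|t|>u_\tau(v)$.

**Lemma 7.** The measure of $\Omega_\tau$ satisfies $|\Omega_\tau|\ll rH/\tau$, and
$$\int_{\Omega\setminus\Omega_\tau}w(A,B)\ll rH\Big(\tau^{\varepsilon/2}+\frac1{\tau N}\Big).$$

*Proof.* The first claim follows from (9).

*Positive $t$.* Put $U=u_\tau+2\iota$. Apply (6), separating at archimedean places the cases $f_{ab}\le U+1$ and $f_{ab}>U+1$. This gives
$$\int_{U+\iota\log(1/\tau)}^\infty\delta(a,b)\,dt\le3(f_{ab}-U)^++6\iota\tau .$$
By Lemma 6(b),
$$\mathbb E_{a,b}(f_{ab}-U)^+=\int_{u_\tau}^\infty\nu(v,t+2\iota)\,dt\le8\tau^\varepsilon\int_{\mathbb R}\theta\,dt.$$
By (9), positive $t$ contribute $O(rH\tau^\varepsilon)$.

*Negative $t$.* It suffices to integrate over $\Lambda=\{(v,t):t<-u_\tau(v)\}$. For nonnegative integers $i,j$,
$$ij\le\big[i(i-1)+j(j-1)-2ij\big]+4\min(i,j)^2 .$$
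This is clear if $ij=0$. If $1\le j\le i$, the right side minus the left is $(i-2j)^2+(i+j)(j-1)\ge0$.

Take $i=|A\cap D|$ and $j=|B\cap D|$, divide by $N^2$, and integrate over discs. The bracket contributes at most $J_A$. By Lemma 6(a),
$$\kappa(A,B)\le J_A+4\tau^{\varepsilon/2}\theta\qquad\text{on }\Lambda .$$
The last term has integral $O(rH\tau^{\varepsilon/2})$. By (7), then (8), then (6) with $T=0$,
$$\int_\Lambda J_A=-\int_{\Omega\setminus\Lambda}J_A\le\frac2N\Big(\int u_\tau+2\int_{t\ge0}\delta(A,B)\Big)\ll\frac{rH}{\tau N}.\qquad∎$$

### 2.5. Equidistribution

Write $\Omega_i=\Omega_{\tau_i}$, so that $\Omega_1\subset\Omega_2$. Lemma 7 and (2) give
$$\int_{\Omega\setminus\Omega_1}w(A,B)\ll\gamma rH,\qquad\int_{\Omega\setminus\Omega_2}w(A,B)\ll\gamma^2\tau_1rH. \tag{10}$$

Call a partition $\mathcal Q$ of $A$ *coarse* if it has at most $6\sigma N$ parts. Write $\mathbb E_{F\in\mathcal Q}$ for the average over its parts with weights $|F|/N$. The trivial partition $\{A\}$ is coarse.

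By (7) and (8),
$$\int_{\Omega_2}\Delta_F\le\frac{2|\Omega_2|}{|F|}+2\int_{\Omega\setminus\Omega_2}w(F,B).$$
This also holds if $|F|=1$, since $\Delta_F\le2$. Averaging, we obtain for every coarse partition
$$\mathbb E_{F\in\mathcal Q}\int_{\Omega_2}\Delta_F\ll\frac{\sigma rH}{\tau_2}+\gamma^2\tau_1rH\ll\gamma^2\tau_1rH. \tag{11}$$

**Lemma 8.** For any coarse partitions $\mathcal Q_b$, $b\in B$,
$$\mathbb E_b\,\mathbb E_{F\in\mathcal Q_b}\|f_{Fb}-f_{Ab}\|\ll\gamma rH .$$

*Proof.* By (5), $\|f_{Fb}-f_{Ab}\|\le\int_\Omega|\kappa(F,b)-\kappa(A,b)|$.

Outside $\Omega_1$, bound the integrand by $w(F,b)+w(A,b)$. Its average over $b$ and $F$ is $2w(A,B)$, so (10) applies.

Inside $\Omega_1$, use that the discs containing $b$ have measure $1$:
$$|\kappa(F,b)-\kappa(A,b)|=\Big|\int_{D\ni b}(p_F-p)\,d\mu\Big|\le\Delta_F^{1/2}+\Delta_A^{1/2}.$$
By Cauchy–Schwarz and (11), this part contributes $\ll(|\Omega_1|\,\gamma^2\tau_1rH)^{1/2}\ll\gamma rH$. ∎

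### 2.6. The contradiction

Fix $b$ and $F\in\mathcal P_b$. The functions $f_{ab}-f_{Fb}$, $a\in F$, span a space of dimension at most $r$. By Auerbach's lemma there are functionals $\phi_1,\dots,\phi_r$ of norm at most $1$ on this space with $\|g\|\le\sum_i|\phi_i(g)|$.

For each $i$, split $F$ into at most two parts according to the sign of $\phi_i(f_{ab}-f_{Fb})$. For either part $G$,
$$\sum_{a\in G}|\phi_i(f_{ab}-f_{Fb})|=|G|\,|\phi_i(f_{Gb}-f_{Fb})|\le|G|\big(\|f_{Gb}-f_{Ab}\|+\|f_{Fb}-f_{Ab}\|\big).$$
For fixed $i$ and $b$, the sets $G$ arising from all $F\in\mathcal P_b$ form a coarse partition. Apply Lemma 8 to these partitions and to the $\mathcal P_b$, and sum over $i$. We get
$$\mathbb E_{a,b}\|f_{ab}-f_{Ab}\|\ll\gamma r^2H .$$

By symmetry, $\mathbb E_{a,b}\|f_{ab}-f_{aB}\|\ll\gamma r^2H$. Moving the average over $a$ inside this last norm, and using $f_{AB}=0$, gives $\mathbb E_b\|f_{Ab}\|\ll\gamma r^2H$. With Lemma 5, we conclude that
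$$h\ll\gamma r^2H\ll c_0(h+2).$$
For small $c_0$ this implies $h\ll c_0$ and $H\ll r$. Together with (11), it gives
$$2h+\int_{\Omega_2}\Delta_A\ll c_0. \tag{12}$$

Now let $v$ be archimedean and $-2\le t\le-1$, so that $(v,t)\in\Omega_2$. Put $h_v=\mathbb E_{a,b}|f_{ab}(v)|$. An edge contained in a disc has $f_{ab}(v)\le-1$, so $\int pq\,d\mu\le h_v$.

Suppose $h_v\le1/2$. Then some $b$ has at least $N/2$ points of $A$ within $d_v$-distance $e$. The discs containing any of these points form a family of measure $O(1)$, and the integral of $p$ over this family is at least $1/2$. By Cauchy–Schwarz, $\int p^2d\mu\ge c_1$ for an absolute constant $c_1\in(0,1)$. Hence
$$\Delta_A\ge c_1-2h_v .$$
This inequality is trivial if $h_v>1/2$.

Integrating over the archimedean places and $t\in[-2,-1]$ shows that the left side of (12) is at least $c_1$. This is a contradiction when $c_0$ is small enough, and Theorem 4 follows. ∎

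## 3. From small product sets to low rank

For a finitely supported function $G$ on $\mathbb Z^D$, let $\widehat G=\sum_xG(x)\chi_x$ be its Fourier transform on the torus $(\mathbb R/\mathbb Z)^D$. Subspaces are taken in $\mathbb Q^D$.

**Lemma 9.** Let $\nu$ be a finitely supported probability measure on $\mathbb Z^D$, let $m,s\ge1$ be integers, and put $\lambda=s/(2\sqrt m)$. There is a subspace $V$ of dimension at most $s^4$ such that the function $G=\nu1_V+\lambda\nu1_{V^c}$ satisfies $G^{*m}\le2^m$ everywhere.

*Proof.* Choose $V$ maximising $\nu(V)-s^{-4}\dim V$. Then $\dim V\le s^4$, and $\nu((V+U)\setminus V)\le s^{-4}\dim U$ for every subspace $U$.

Sample $x_1,\dots,x_n$ independently from $\nu$, where $n=s^2$. Call $j$ *new* if $x_j\notin V+\operatorname{span}(x_1,\dots,x_{j-1})$. The probability that $x_j\notin V$ and $j$ is not new is at most $s^{-2}$.

The new $x_j$ are linearly independent. Expanding the $2m$-th power therefore gives $\|\sum_{j\text{ new}}\chi_{x_j}\|_{2m}^{2m}\le m!\,n^m$, so this sum has $L^m$ norm at most $\sqrt{mn}$. Since
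$$\widehat{\nu1_{V^c}}=\mathbb E\,\frac1n\sum_{j:\,x_j\notin V}\chi_{x_j},$$
we obtain $\|\widehat{\nu1_{V^c}}\|_m\le\sqrt m/s+s^{-2}\le1/\lambda$. Thus $\|\widehat G\|_m\le2$, and Fourier inversion finishes the proof. ∎

**Proposition 10.** Let $0<\eta\le1$ and let $M$ be sufficiently large in terms of $\eta$. Let $X,Y\subset\mathbb C^\times$ be nonempty sets of size at most $M$ with $|XY|\le K|Y|$. Then $X$ is a union of at most $KM^\eta$ sets of rank at most $M^\eta$.

*Proof.* We show that every nonempty $X'\subset X$ has a subset of rank at most $M^\eta$ and relative size at least $1/(KM^{\eta/2})$. Repeatedly removing such subsets exhausts $X$ in at most $KM^{\eta/2}\log M+1\le KM^\eta$ steps.

Identify the group generated by $X$, modulo torsion, with $\mathbb Z^D$. Let $\xi_1,\xi_2,\dots$ be the images of independent uniform elements of $X'$, with common law $\mu$. Let $\alpha\ge1/M$ be the largest $\mu$-measure of a subspace of dimension at most $M^\eta$. We must show that $1/\alpha\le KM^{\eta/2}$.

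*Choice of a scale.* Write $\mathbf H$ for entropy. Put $S_m=\xi_1+\dots+\xi_m$ and $u_m=\mathbf H(S_m)/m$. By Plünnecke's inequality, $u_m\le\log K+(\log M)/m$. For $m\ge2$ put $\beta_m=(m-1)(u_{m-1}-u_m)$. The mutual information of $\xi_1$ and $S_m$ is
$$\mathbf I(\xi_1;S_m)=\mathbf H(S_m)-\mathbf H(S_{m-1})=u_m-\beta_m .$$
Since $\mathbf H(\xi_1,\dots,\xi_m\mid S_m)=m\mathbf H(\xi_1)-mu_m$, it follows that
$$m\beta_m=m\,\mathbf H(\xi_1\mid S_m)-\mathbf H(\xi_1,\dots,\xi_m\mid S_m)\ge0. \tag{13}$$

Also $\sum_{m\ge2}\beta_m/(m-1)\le u_1\le\log M$. Put $\zeta=\eta^2/20$. As the harmonic series diverges, there is $m$ with $1/\zeta\le m\le O_\eta(1)$ and $\beta_m\le\zeta\log M$. For this $m$,
$$\mathbf I(\xi_1;S_m)\le\log K+\zeta\log M. \tag{14}$$

*The conditional laws are mostly of low rank.* Let $\nu_z$ be the law of $\xi_1$ given $S_m=z$. It is also the conditional law of each $\xi_i$ with $i\le m$. Apply Lemma 9 to $\nu_z$ with $s=\lfloor M^{\eta/4}\rfloor$, obtaining $V_z$ and $G_z$. By Jensen's inequality,
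$$\mathbf H(\xi_1,\dots,\xi_m\mid S_m=z)+\mathbb E\Big[\log\prod_{i\le m} G_z(\xi_i)\,\Big|\,S_m=z\Big]\le\log G_z^{*m}(z)\le m\log2 .$$
The expectation equals $-m\mathbf H(\nu_z)+m\,\nu_z(V_z^c)\log\lambda$.

Put $\omega=\mathbb P(\xi_1\notin V_{S_m})$. Averaging over $z$ and using (13) gives $\omega\log\lambda\le\beta_m+\log2$. For large $M$ we have $\log\lambda\ge\frac\eta5\log M$, and hence $\omega\le6\zeta/\eta$.

*Conclusion.* Comparing $\nu_z$ and $\mu$ on the partition $\{V_z,V_z^c\}$ shows that their relative entropy is at least $\nu_z(V_z)\log(1/\alpha)-\log2$. Averaging over $z$,
$$\mathbf I(\xi_1;S_m)\ge(1-\omega)\log(1/\alpha)-\log2 .$$
With (14) and $1/\alpha\le M$, this gives, for large $M$,
$$\log(1/\alpha)\le\log K+(\zeta+6\zeta/\eta)\log M+\log2\le\log K+\tfrac\eta2\log M .\qquad∎$$

## 4. Product sets and sumsets

### Proof of Theorem 3

We may assume that $\varepsilon\le1/2$ and that $M=(N|Y|)^2$ is large in terms of $\varepsilon$. Choose disjoint sets $A'\subset A$ and $B'\subset-B$ of size $n=\lfloor N/2\rfloor$. Put
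$$X=A'-B'\subset(A+B)\setminus\{0\},\qquad K=|XY|/|Y|.$$

By Proposition 10, $X$ is covered by at most $KM^\eta$ sets of rank at most $M^\eta$. Theorem 4, with $E=\emptyset$, gives
$$KM^\eta\ge M^{-C\eta/\varepsilon^2}n^{1-\varepsilon}.$$
Choose $\eta$ so that $2\eta(1+C/\varepsilon^2)=\varepsilon$. Then $|XY|=K|Y|\gg(N|Y|)^{1-2\varepsilon}$. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

### Proof of Theorem 1, parts 1 and 2

We may assume that $|Q|$ is large. Put $Q_j=\{0,a_1\}+\dots+\{0,a_j\}$ and $Q_0=\{0\}$, so that $|Q_j|\le2|Q_{j-1}|$. Let $A$ be the first $Q_j$ of size at least $|Q|^{1/2}$, and let $B=a_0+\sum_{i>j}\{0,a_i\}$. Then $Q=A+B$, so $|B|\ge|Q|/|A|\ge|Q|^{1/2}/2$. By Theorem 3,
$$|QY|\gg_\varepsilon\big(|Q|^{1/2}|Y|\big)^{1-\varepsilon}\qquad\text{for every finite }Y\subset\mathbb C^\times .$$
Taking $Y=Q\setminus\{0\}$ and its set of inverses proves part 1. Taking $Y=Q^{(n-1)}\setminus\{0\}$ proves part 2 by induction on $n$. ∎

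The same proof works if $\{0,1\}$ is replaced by any finite set of digits, with constants depending also on the number of digits.

### Proof of Theorem 2

Fix $0<\eta\le1/4$ and a sign $\pm$, and let $N=|Q|$ be large. The group $\Gamma=\langle a_1,\dots,a_d\rangle$ has rank at most $\log_2N$, because multiplicatively independent generators have distinct subset products.

*Weights.* For $I\subset[d]$ let $Q_I$ be the set of subset products of $(a_i)_{i\in I}$. For $x\in Q$ let $\epsilon(x)\in\{0,1\}^d$ be its lexicographically least exponent vector. The restriction of $\epsilon(x)$ to $I$ is the least vector representing its own product, since otherwise we could decrease $\epsilon(x)$. So this restriction takes at most $|Q_I|$ values.

Take $x$ uniform in $Q$, and put $w_i=\mathbf H(\epsilon_i\mid\epsilon_1,\dots,\epsilon_{i-1})/\log N$. By the chain rule, $w$ is a probability measure on $[d]$, and
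$$\log|Q_I|\ge\mathbf H(\epsilon|_I)\ge w(I)\log N .$$

*Good pairs.* Let $I(x,y)$ be the set of coordinates where $\epsilon(x)$ and $\epsilon(y)$ agree. Call $(x,y)$ *good* if $w(I(x,y))\ge\frac12-\eta$, and *bad* otherwise. Call a coset of $\Gamma$ in $\mathbb C^\times$ *rich* if it contains at least $N^{1/2-\eta}$ elements of $Q\pm Q$.

Changing the common exponents in $x$ and $y$ simultaneously gives $|Q_{I(x,y)}|$ elements $g\in\Gamma$ with $gx,gy\in Q$. So if $(x,y)$ is good and $x\pm y\ne0$, then $x\pm y$ lies in a rich coset.

*Making bad pairs rare.* We use dependent random choice. Sample $\ell=\lceil\eta\log_2N\rceil$ coordinates independently from $w$. Partition $Q$ into at most $2^\ell$ cells according to these coordinates of $\epsilon(x)$. For some outcome, at most $(\frac12-\eta)^\ell N^2$ bad pairs lie within cells.

The cells of size at least $N/2^{\ell+1}$ cover at least half of $Q$, so they contain at least $N^2/2^{\ell+2}$ pairs in total. One of them, $Z$, therefore has $|Z|\ge N^{1-\eta}/4$ and a proportion of bad pairs at most
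$$4(1-2\eta)^\ell\le4N^{-2\eta^2}.$$

*Counting rich cosets.* Choose disjoint sets $A\subset Z$ and $B\subset\mp Z$ of size $n=\lfloor|Z|/2\rfloor$. Let $K$ be the number of rich cosets. Each has rank at most $1+\log_2N$. Theorem 4 with $\varepsilon=\eta^2$ gives
$$Kn+36N^{-2\eta^2}n^2\ge(\log N)^{-O_\eta(1)}\,n^{2-\eta^2}.$$
Since $n\le N$, the second term on the left is negligible, and $K\ge n^{1-2\eta^2}$ for large $N$. Hence
$$|Q\pm Q|\ge KN^{1/2-\eta}\gg N^{3/2-3\eta}.\qquad∎$$

## 5. The energy bound

Let $Q$ be an additive cube and $N=|Q|$.

**Lemma 11.** If $B\subset Q$ and $|B|\ge2$, then some $t\ne0$ has $\gg|B|^4/N^3$ representations as $b-b'$ with $b,b'\in B$.

*Proof.* One of the sets $W=Q_j$ from Section 4 has size $L$ with $2N/|B|\le L\le4N/|B|$. For each $b\in B$ choose $i(b)\in W$ with $b-i(b)+W\subset Q$. By Cauchy–Schwarz, the equation
$$b-i(b)+i=b'-i(b')+i',\qquad b,b'\in B,\quad i,i'\in W,$$
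has at least $|B|^2L^2/N\ge2|B|L$ solutions. Exactly $|B|L$ of them have $b=b'$. Among the others, at least $|B|/L^3$ share the same quadruple $(i,i',i(b),i(b'))$, and hence the same difference $b-b'$. ∎

### Proof of Theorem 1, part 3

Quadruples containing $0$ contribute $O(N^2)$. The remaining contribution is $\mathcal E=\sum_\lambda r(\lambda)^2$, where $r(\lambda)$ counts pairs $x,y\in Q\setminus\{0\}$ with $x/y=\lambda$. Choose $\Delta\ge1$ so that the set $\Lambda=\{\lambda:\Delta\le r(\lambda)<2\Delta\}$ satisfies $\mathcal E\lesssim|\Lambda|\Delta^2$. Put $m=|\Lambda|\Delta$.

Join $x$ to $y$ when $x/y\in\Lambda$. This relation is symmetric and has between $m$ and $2m$ ordered pairs. Sort the vertices dyadically by degree. There are classes $B_1,B_2$, with $|B_1|\ge|B_2|$, joined by $\gtrsim m$ pairs. Every vertex of $B_1$ has degree $O(m/|B_1|)$.

Let $B$ consist of the vertices of $B_1$ having at least half the average number of neighbours in $B_2$. Then $|B|\gtrsim|B_1|$, each vertex of $B$ has $\gtrsim m/|B|$ neighbours in $B_2$, and $m\lesssim|B|^2$. If $|B|=1$ then $\mathcal E\lesssim1$, so assume $|B|\ge2$.

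Take $t$ from Lemma 11. The equation
$$\lambda y-\lambda'y'=t,\qquad\lambda,\lambda'\in\Lambda,\quad y,y'\in B_2,$$
has $\gtrsim|B|^4N^{-3}(m/|B|)^2$ solutions. These are incidences between the points $(\lambda,y')$ and the lines $yX-\lambda'Y=t$. The lines are distinct because $t\ne0$. By the Szemerédi–Trotter theorem,
$$|B|^2m^2N^{-3}\lesssim(|\Lambda||B|)^{4/3},\qquad\text{that is,}\qquad|\Lambda|\Delta^3\lesssim N^{9/2}/|B| .$$
Therefore $\mathcal E^2\lesssim m\cdot|\Lambda|\Delta^3\lesssim N^{9/2}|B|\le N^{11/2}$. ∎
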